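# A short proof of the Kim–Zimmer boundary map theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, directly from the axioms, of Kim and Zimmer's theorem on measurable boundary maps for Patterson–Sullivan systems. It uses a Vitali covering argument and two lemmas of linear algebra, and it removes the restriction on the hierarchy in the last part of their theorem. We then deduce their existence and uniqueness theorem for Patterson–Sullivan measures on the Furstenberg boundary, for all transverse groups of divergence type, without using amenability.

## 1. Introduction

### Previous results

Kim and Zimmer [KZ, Theorems 1.2 and 6.1] proved the following. Suppose that $\Gamma\curvearrowright(M,\mu)$ is an amenable, well-behaved Patterson–Sullivan (PS) system in which almost every point is conical. Then every contracting, strongly irreducible representation of $\Gamma$ in a semisimple group has a unique equivariant measurable map from $M$ to the corresponding flag manifold. This map is the limit of the representation along conical sequences. Bader and Furman [BF] had constructed boundary maps under different hypotheses, which are not known to cover this case.

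From this theorem Kim and Zimmer deduced existence and uniqueness of PS measures on the Furstenberg boundary for Zariski dense $P_\theta$-Anosov groups, and more generally for transverse groups of divergence type [KZ, Theorems 1.4 and 8.1]. Earlier results concerned the smaller flag manifold $G/P_\theta$ [Sa, CZZ, KOW] or Borel Anosov groups [ELO, LO], or required a tangency condition on the growth indicator [Q]. I know of no proofs of the two theorems other than those in [KZ].

### What is new

**A simpler proof of the boundary map theorem** (Theorem A, proved in §§3–5). The proof in [KZ] uses:

- ergodicity of PS systems;
- tameness of the $G$-action on the space of measures on a flag manifold;
- a decomposition of measures along irreducible subvarieties of minimal dimension, followed by an iteration to remove the remainder;
- a continuity theorem along shadows whose radii tend to infinity;
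- the Kochen–Stone lemma and a second moment estimate for shadows.

None of these is used here. The facts about shadows that we do need, which [KZ] imports from [KZ1], are all proved below.

Two observations account for the saving. First, one finite subset of $\Gamma$ and one radius serve for all shadows (Lemma 1). A density theorem at a fixed radius therefore gives every part of the theorem. Second, *every* probability measure on projective space can be contracted to a point. So we can work with the given measures and need not extract well-behaved pieces of them (Lemma 4).

**A slightly stronger statement.** Part (3) of Theorem A holds for every hierarchy, whereas [KZ, Theorem 6.1(3)] assumes the trivial one. The axioms (PS1), (PS5) and the second half of (PS7) are not needed.

**PS measures without amenability** (Theorem B, §6). In [KZ, §7], amenability of the boundary action of a transverse group is proved using convex projective geometry. We replace this step by Patterson's construction on a product space. Disintegrating the resulting measure also gives uniqueness. We do not revisit the further applications in [KZ].

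### Credit

The overall strategy is that of [KZ]. It follows the contraction argument of Furstenberg and Guivarc'h–Raugi for random matrix products (see [F] and [BQ, §4.2]), with differentiation along shadows in place of martingale convergence. Finite sets of translates also appear in [KZ, §5], where they depend on the sequence considered. Lemmas 1(b) and 2 and estimate (5.2) are versions of results in [KZ1], in the tradition of Sullivan [Su]. Lemma 3 is standard, and Step 1 of Lemma 4 is Furstenberg's strong proximality.

## 2. Setting and statement

### The source

A countable group $\Gamma$ acts by homeomorphisms on a compact metric space $M$, preserving the class of a Borel probability measure $\mu$. We are given:

- a number $\delta\ge0$ and magnitudes $|\gamma|\in\mathbb R$;
- non-empty open *shadows* $O_R(\gamma)\subset M$, for $R>0$ and $\gamma\in\Gamma$;
- a *hierarchy*, that is, a non-increasing family $(\Gamma_R)_{R\ge0}$ of subsets of $\Gamma$.

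Put $\Omega_R(\gamma)=\gamma^{-1}O_R(\gamma)$. A sequence in $\Gamma$ is *escaping* if it eventually leaves each finite set. An *$R$-sequence for $x$* is an escaping sequence $\gamma_n\in\Gamma_R$ with $x\in O_R(\gamma_n)$ for all $n$. Let $M_R$ be the set of points that have an $R$-sequence.

We assume the following, where $\asymp_R$ means equality up to a bounded factor depending only on $R$.

- **(S1)** $\mu(\gamma E)\asymp_R e^{-\delta|\gamma|}\mu(E)$ for all $\gamma$ and all Borel $E\subset\Omega_R(\gamma)$.
- **(S2)** If $R_n\to\infty$ and $M\smallsetminus\Omega_{R_n}(\gamma_n)$ converges to a compact set $Z$ in the Hausdorff metric, then $Z$ contains no $\Gamma$-orbit.
- **(S3)** For each $T$, the set $\{\gamma\in\Gamma_0:|\gamma|\le T\}$ is finite.
- **(S4)** For $\gamma\in\Gamma_0$, the set $O_R(\gamma)$ is non-decreasing in $R$.
- **(S5)** For each $R$ there is $R'$ such that $O_R(b)\subset O_{R'}(a)$ whenever $a,b\in\Gamma_R$, $|a|\le|b|$ and $O_R(a)\cap O_R(b)\ne\emptyset$.
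- **(S6)** For each $R$ and almost every $x$, every $R$-sequence for $x$ satisfies $\operatorname{diam}O_R(\gamma_n)\to0$.

Every well-behaved PS system [KZ, Definition 2.1] satisfies these conditions. Condition (S1) is obtained by integrating the Radon–Nikodym derivative and using (PS2). Conditions (S2)–(S6) are, in order, (PS3), (PS4), (PS6), the first half of (PS7), and (PS8).

Consider the points $x$ for which there is an $R$ such that, for every $n$, $x\in O_R(\gamma)$ for infinitely many $\gamma\in\Gamma_n$. Their $\Gamma$-translates are called *conical*. By (S4), every conical point has a translate that lies in $M_N$ for all large integers $N$.

### The target

Let $G$ be a semisimple Lie group with finite center and no compact factors. Let $\kappa$ be its Cartan projection, $\Delta$ its simple roots and $\omega_\alpha$ its fundamental weights. For non-empty $\theta\subset\Delta$, let $\mathcal F_\theta=G/P_\theta$, with partial Iwasawa cocycle $B$. If $g=ke^{\kappa(g)}k'$ is a Cartan decomposition and $\alpha(\kappa(g))>0$ for all $\alpha\in\theta$, put $U_\theta(g)=kP_\theta$. We write
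$$g_n\to\xi\quad\text{if}\quad \min_{\alpha\in\theta}\alpha(\kappa(g_n))\to\infty\ \text{ and }\ U_\theta(g_n)\to\xi .$$
The *limit set* $\Lambda_\theta$ of a subgroup consists of all such limits of its elements.

We use the Tits representations $\Phi_\alpha:G\to\mathrm{SL}(V_\alpha)$, with their usual Euclidean norms, and the following standard facts (see [BQ, §§6.8–6.9]). There is an equivariant embedding $\xi\mapsto(\xi^\alpha)_{\alpha\in\theta}$ of $\mathcal F_\theta$ in $\prod_{\alpha\in\theta}\mathbb P(V_\alpha)$. There are positive integers $N_\alpha$ such that, for unit vectors $v\in\xi^\alpha$,
$$\log\|\Phi_\alpha(g)\|=N_\alpha\omega_\alpha\kappa(g),\qquad \log\|\Phi_\alpha(g)v\|=N_\alpha\omega_\alpha B(g,\xi).\tag{2.1}$$
The two largest singular values of $\Phi_\alpha(g)$ have ratio $e^{\alpha(\kappa(g))}$, and its top left singular direction is $U_\theta(g)^\alpha$. Writing $[g]_\alpha=\Phi_\alpha(g)/\|\Phi_\alpha(g)\|$, we therefore have
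$$g_n\to\xi\iff\text{for each }\alpha\in\theta,\text{ every limit point of }[g_n]_\alpha\text{ has image }\xi^\alpha.\tag{2.2}$$
In particular, $g_n\to\xi$ implies $gg_n\to g\xi$.

Shadows in $\mathcal F_\theta$ are the sets $O^\theta_R(g)=g\,\Omega^\theta_R(g)$, where
$$\Omega_R^\theta(g)=\{\xi:\ \omega_\alpha B(g,\xi)>\omega_\alpha\kappa(g)-R\ \text{ for all }\alpha\in\theta\}.\tag{2.3}$$
By (2.1), the inequality says that $\|[g]_\alpha v\|>e^{-N_\alpha R}$ for unit $v\in\xi^\alpha$. Hence, given $g$ and $R$, there is $R'$ with
$$gO_R^\theta(a)\subset O^\theta_{R'}(ga)\quad\text{for all }a\in G.\tag{2.4}$$
A point is *contracting conical* for a subgroup if it lies in $\bigcap_nO^\theta_R(g_n)$ for some $R$ and some elements $g_n$ of the subgroup with $\min_{\alpha\in\theta}\alpha(\kappa(g_n))\to\infty$.

A subgroup is *$\theta$-contracting* if its limit set $\Lambda_\theta$ is non-empty. It is *strongly $\theta$-irreducible* if each of its finite index subgroups acts irreducibly on $V_\alpha$ for every $\alpha\in\theta$. Zariski dense subgroups have both properties for $\theta=\Delta$ (the first by Goldsheid–Margulis and Prasad; see [BQ, Chapter 6]).

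### The theorem

Equivariant maps on $M$ are understood to be measurable and defined almost everywhere. Since $\Gamma$ is countable, every conull set contains an invariant conull set, and in particular an entire orbit. We write $\mathcal D_\xi$ for the Dirac mass at $\xi$.

**Theorem A.** *Assume (S1)–(S6) and that almost every point is conical. Let $\rho:\Gamma\to G$ have $\theta$-contracting, strongly $\theta$-irreducible image. Assume that the action on $(M,\mu)$ is amenable, or just that some equivariant map $M\to\operatorname{Prob}(\mathcal F_\theta)$ exists. Then there is an equivariant map $f:M\to\Lambda_\theta(\rho(\Gamma))$ with the following properties.*

1. *For almost every $x$: if $\gamma_n\in\Gamma_{R_n}$ is escaping, $R_n\to\infty$, and $x\in\bigcap_n\gamma O_R(\gamma_n)$ for some $\gamma$ and $R$, then $\rho(\gamma\gamma_n)\to f(x)$.*
2. *Every equivariant map $M\to\operatorname{Prob}(\mathcal F_\theta)$ equals $x\mapsto\mathcal D_{f(x)}$ almost everywhere. In particular, $f$ is the unique equivariant map $M\to\mathcal F_\theta$.*
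3. *For almost every $x$ there are $\gamma$, $R$ and an escaping sequence $\gamma_n$ such that*
$$\rho(\gamma\gamma_n)\to f(x),\qquad x\in\bigcap_n\gamma O_R(\gamma_n),\qquad f(x)\in\bigcap_n\rho(\gamma)O^\theta_R(\rho(\gamma_n)).$$
*In particular, $f(x)$ is contracting conical for $\rho(\Gamma)$.*

Amenability gives an equivariant map to $\operatorname{Prob}(\mathcal F_\theta)$ in the usual way [Z, Proposition 4.3.9]. By definition, there are maps $\lambda_n:M\to\operatorname{Prob}(\Gamma)$ with $\|\lambda_n(gx)-g_*\lambda_n(x)\|\to0$ almost everywhere. Push them forward by an orbit map $\Gamma\to\mathcal F_\theta$ and take a weak-$*$ limit point in the dual of $L^1(\mu;C(\mathcal F_\theta))$. This is the only use of amenability.

## 3. Two lemmas on shadows

**Lemma 1.** *Assume only (S1) and (S2). There are a finite set $H\subset\Gamma$ and a number $R_0$ such that the following hold for all $R\ge R_0$.*

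*(a) Let $\gamma_n\in\Gamma$ and let $E_n\subset M$ be Borel sets with $\mu(\Omega_R(\gamma_n)\cap E_n)\to0$. Then for almost every $y$, we have $Hy\not\subset E_n$ for infinitely many $n$.*

*(b) $\mu(O_R(\gamma))\asymp_Re^{-\delta|\gamma|}$ for all $\gamma\in\Gamma$.*

*Proof.* We claim that, for suitable $H$ and $R_0$,
$$Hy\cap\Omega_R(\gamma)\ne\emptyset\quad\text{for all }y\in M,\ \gamma\in\Gamma,\ R\ge R_0.\tag{3.1}$$
Otherwise, exhaust $\Gamma$ by increasing finite sets $H_n$, and choose $y_n$, $\gamma_n$ and $R_n\ge n$ with $H_ny_n\subset Z_n:=M\smallsetminus\Omega_{R_n}(\gamma_n)$. Along a subsequence, $y_n\to y$ and $Z_n\to Z$. Then $\Gamma y\subset Z$, contradicting (S2).

(a) By quasi-invariance, the sets $H^{-1}(\Omega_R(\gamma_n)\cap E_n)$ have measure tending to $0$. So almost every $y$ lies outside infinitely many of them. For these $n$, (3.1) gives a point of $Hy$ outside $E_n$.

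(b) Taking $E_n=M$ in (a) shows that $\inf_\gamma\mu(\Omega_R(\gamma))>0$. Now apply (S1). ∎

We fix $H$ and $R_0$ from now on.

**Lemma 2.** *Let $R\ge R_0$.*

*(a) There is $C$ such that every $I\subset\Gamma_R$ has a subset $J$ whose $R$-shadows are pairwise disjoint and satisfy*
$$\mu\Big(\bigcup_{\gamma\in I}O_R(\gamma)\Big)\le C\sum_{\gamma\in J}\mu(O_R(\gamma)).$$

*(b) Let $A\subset M$ be Borel. For almost every $x\notin A$, every $R$-sequence for $x$ satisfies $\mu(\Omega_R(\gamma_n)\cap\gamma_n^{-1}A)\to0$.*

*Proof.* (a) By (S3), we can list $I$ in order of non-decreasing magnitude. Put an element in $J$ if its shadow misses the shadows already chosen. By (S5), the sets $O_{R'}(\gamma)$, $\gamma\in J$, cover the union, and by (S4) we may take $R'\ge R$. Apply Lemma 1(b) to $R$ and $R'$.

(b) Fix $\varepsilon>0$, and let $I$ be the set of $\gamma\in\Gamma_R$ with $\mu(\Omega_R(\gamma)\cap\gamma^{-1}A)>\varepsilon$. By (S1), there is $c>0$ with
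$$\mu(O_R(\gamma)\cap A)\ge c\,\mu(O_R(\gamma))\quad\text{for all }\gamma\in I.$$
Let $E$ be the set of points outside $A$ that lie in $O_R(\gamma)$ for infinitely many $\gamma\in I$. It suffices to show that $\mu(E)=0$.

Let $U\supset E$ be open. By (S6), those shadows $O_R(\gamma)$, $\gamma\in I$, that are contained in $U$ cover almost all of $E$. Applying (a) to them gives
$$\mu(E)\le Cc^{-1}\mu(U\cap A)\le Cc^{-1}\mu(U\smallsetminus E).$$
By outer regularity, the right side can be made arbitrarily small. ∎

## 4. Two lemmas of linear algebra

**Lemma 3.** *Let $\Gamma$ act strongly irreducibly on each of the real vector spaces $V_1,\dots,V_k$, with repetitions allowed. Given non-zero $v_i\in V_i$ and proper subspaces $W_i\subset V_i$, some $g\in\Gamma$ satisfies $gv_i\notin W_i$ for all $i$.*

*Proof.* After passing to a finite index subgroup, the Zariski closure of the image of $\Gamma$ in $\prod\mathrm{GL}(V_i)$ is an irreducible variety. Each condition $gv_i\notin W_i$ defines a Zariski open subset of it, which is non-empty because $\Gamma v_i$ spans $V_i$. The intersection of these subsets is non-empty and open, so it meets the image of $\Gamma$. ∎

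**Lemma 4.** *Let $\Gamma$ act strongly irreducibly on a Euclidean space $V$, and suppose that $t_k/\|t_k\|$ tends to a rank one map $T$ for some $t_k\in\Gamma$. Let $H\subset\Gamma$ be finite, let $\nu,\eta\in\operatorname{Prob}(\mathbb P(V))$, and let $a_n\in\mathrm{GL}(V)$ satisfy $a_n/\|a_n\|\to S$. Assume that*

$(*)$ *for every $g\in\Gamma$ there is $h\in H$ such that $\eta$ is a limit point of $(a_nhg\nu)_n$.*

*Then $S$ has rank one and $\eta=\mathcal D_{\operatorname{im}S}$.*

*Proof.* Put $\ell=\operatorname{im}T$ and $d=\dim V$.

*Step 1: $\mathcal D_\ell$ lies in the closure of $\Gamma\nu$.* Let $\varphi$ be a linear form with the same kernel as $T$. The dual action is also strongly irreducible. So by Lemma 3 we can choose $g_1,g_2,\dots\in\Gamma$ inductively such that any $d$ of the forms $\varphi\circ g_j$ are independent. A non-zero vector is killed by at most $d-1$ of these forms. Hence the numbers $\varepsilon_j=(g_j\nu)(\mathbb P(\ker T))$ have sum at most $d-1$, and so tend to $0$.

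Outside $\mathbb P(\ker T)$, the maps $t_k$ converge pointwise to $\ell$. Thus every limit point of $(t_kg_j\nu)_k$ gives $\ell$ mass at least $1-\varepsilon_j$. Let $j\to\infty$.

*Step 2: for each proper subspace $W\supset\ker S$, there is a line $q\not\subset W$ with $\eta=\mathcal D_{Sq}$.* By Lemma 3, choose $p\in\Gamma\ell$ with $hp\not\subset W$ for all $h\in H$. By Step 1, choose $b_k\in\Gamma$ with $b_k\nu\to\mathcal D_p$. Apply $(*)$ to each $b_k$, and pass to a subsequence along which $h$ is constant. We obtain $n_k\to\infty$ with $a_{n_k}hb_k\nu\to\eta$.

Put $q=hp$. Then $hb_k\nu\to\mathcal D_q$. Since $q\not\subset\ker S$, the map $(A,r)\mapsto Ar$ from $\operatorname{End}(V)\times\mathbb P(V)$ to $\mathbb P(V)$ is defined and continuous near $(S,q)$. Hence $\eta=\mathcal D_{Sq}$.

*Conclusion.* Step 2 with $W=\ker S$ gives $\eta=\mathcal D_r$ for a line $r\subset\operatorname{im}S$. If $S^{-1}(r)$ were a proper subspace, Step 2 would give a line $q\not\subset S^{-1}(r)$ with $Sq=r$, which is absurd. So $\operatorname{im}S=r$. ∎

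## 5. Proof of Theorem A

We let $\Gamma$ act on $\mathcal F_\theta$ and on the spaces $V_\alpha$ through $\rho$.

**Proposition 5.** *Let $m:M\to\operatorname{Prob}(\mathcal F_\theta)$ be equivariant and let $R\ge R_0$. For almost every $x$ and every $R$-sequence $(\gamma_n)$ for $x$, the sequence $\rho(\gamma_n)$ converges to a point $\xi\in\mathcal F_\theta$, and $m(x)=\mathcal D_\xi$.*

*Proof.* Fix a countable base for the topology of $\operatorname{Prob}(\mathcal F_\theta)$. For each basic set $U$, apply Lemma 2(b) to $A_U=M\smallsetminus m^{-1}(U)$. Let $x$ lie outside the resulting null sets, and let $(\gamma_n)$ be an $R$-sequence for $x$. Fix $\alpha\in\theta$ and a limit point $S$ of $[\rho(\gamma_n)]_\alpha$, and pass to a subsequence converging to $S$. It is still an $R$-sequence for $x$.

For each basic $U\ni m(x)$ we have $\mu(\Omega_R(\gamma_n)\cap\gamma_n^{-1}A_U)\to0$. By Lemma 1(a), for almost every $y$, the finite set $m(\gamma_nHy)=\gamma_nH\,m(y)$ meets $U$ for infinitely many $n$. Since the base is countable and $H$ is finite, almost every $y$ has the following property:
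$$m(x)\text{ is a limit point of }(\gamma_nh\,m(y))_n\text{ for some }h\in H.\tag{5.1}$$

In particular, (5.1) holds on an entire orbit $\Gamma y_0$ on which $m$ is equivariant. This is hypothesis $(*)$ of Lemma 4, with $\nu$ and $\eta$ the images of $m(y_0)$ and $m(x)$ in $\mathbb P(V_\alpha)$. The rank one map $T$ exists by (2.2), because $\rho(\Gamma)$ is contracting. So $S$ has rank one, and the image of $m(x)$ in $\mathbb P(V_\alpha)$ is $\mathcal D_{\operatorname{im}S}$.

This holds for every $\alpha\in\theta$ and every limit point $S$. Hence $m(x)$ is a Dirac mass $\mathcal D_\xi$, and the original sequence converges to $\xi$ by (2.2). ∎

**Existence and part (2).** The translates of the sets $M_R$, for integers $R\ge R_0$, cover almost all of $M$. So by Proposition 5, any equivariant $m$ has the form $\mathcal D_f$ for an equivariant map $f:M\to\Lambda_\theta(\rho(\Gamma))$. The map $f$ is measurable because $\xi\mapsto\mathcal D_\xi$ is a topological embedding. Almost everywhere on $M_R$ it is given by $f(x)=\lim\rho(\gamma_n)$, so it does not depend on $m$. At least one $m$ exists by hypothesis.

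**Part (1).** Take $x$ in an invariant conull set on which $f$ is equivariant and Proposition 5 holds for all integer radii at least $R_0$. Let $N\ge\max(R,R_0)$ be an integer. By (S4), a tail of $(\gamma_n)$ is an $N$-sequence for $\gamma^{-1}x$. Thus $\rho(\gamma_n)\to f(\gamma^{-1}x)$, and so $\rho(\gamma\gamma_n)\to f(x)$.

**Part (3).** Fix an integer $R\ge R_0$. We claim that, for some $L>0$,
$$\mu\big(\Omega_R(\gamma)\cap f^{-1}\Omega_L^\theta(\rho(\gamma))\big)\ge1/L\quad\text{for all }\gamma\in\Gamma.\tag{5.2}$$
Otherwise, choose $\gamma_n$ violating (5.2) for $L=n$, and pass to a subsequence along which $[\rho(\gamma_n)]_\alpha\to S_\alpha\ne0$ for all $\alpha\in\theta$. By Lemma 1(a), for almost every $y$ there are $h\in H$ and $\alpha\in\theta$ such that a unit vector $v\in f(hy)^\alpha$ satisfies $\|[\rho(\gamma_n)]_\alpha v\|\le e^{-N_\alpha n}$ infinitely often. Then $f(y)^\alpha\subset h^{-1}\ker S_\alpha$. By Lemma 3, this cannot happen at every point of an orbit. The claim follows.

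For a finite set $Q\subset\Gamma$, put
$$A_Q=\bigcup_{\gamma\in\Gamma_R\smallsetminus Q}\Big(O_R(\gamma)\cap f^{-1}O_L^\theta(\rho(\gamma))\Big).$$
By (5.2), $\mu(\Omega_R(\gamma)\cap\gamma^{-1}A_Q)\ge1/L$ for all $\gamma\in\Gamma_R\smallsetminus Q$. So by Lemma 2(b), almost every point of $M_R$ lies in $A_Q$.

There are only countably many $Q$. Hence almost every $x\in M_R$ has an $R$-sequence with $f(x)\in O_L^\theta(\rho(\gamma_n))$ for all $n$. By Proposition 5, $\rho(\gamma_n)\to f(x)$. Increasing both radii to $\max(R,L)$ and translating by $\Gamma$ gives (3). Its last assertion follows from (2.4). ∎

## 6. Patterson–Sullivan measures on larger flag manifolds

### Statement

We first recall the horofunction boundary $\partial_\Theta X$ of [KZ2], for non-empty $\Theta\subset\Delta$. Its points $\xi$ are the locally uniform limits of the functions
$$g\mapsto\big(\omega_\alpha(\kappa(gh_n)-\kappa(h_n))\big)_{\alpha\in\Theta},\qquad h_n\to\infty\text{ in }G.$$
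The limit is written $(\omega_\alpha B(g,\xi))_{\alpha\in\Theta}$. This is a compact metrizable $G$-space, with action given by $B(g,h\xi)=B(gh,\xi)-B(h,\xi)$. It contains $\mathcal F_\Theta$, where $B$ is the Iwasawa cocycle. Formula (2.3) defines shadows in $\partial_\Theta X$.

For $\theta\subset\Theta$, forgetting coordinates gives an equivariant map $\pi:\partial_\Theta X\to\partial_\theta X$. It extends the projection $\mathcal F_\Theta\to\mathcal F_\theta$ and maps $O_R^\Theta(g)$ into $O_R^\theta(g)$.

Let $\Gamma<G$ be *$P_\theta$-transverse*. This means that $\Gamma$ is discrete, that $\min_{\alpha\in\theta}\alpha(\kappa(\gamma))\to\infty$ as $\gamma$ escapes, and that distinct points of the limit set for the symmetrization of $\theta$ are transverse. Fix $\phi\in\operatorname{span}\{\omega_\alpha:\alpha\in\theta\}$ and put
$$\Lambda=\Lambda_\theta(\Gamma),\qquad|\gamma|=\phi(\kappa(\gamma)),\qquad\sigma=\phi\circ B,\qquad P(s)=\sum_{\gamma\in\Gamma}e^{-s|\gamma|}.$$
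A *PS measure of dimension $\beta\ge0$* is a probability measure $\mu'$ with $g^{-1}_*\mu'=e^{-\beta\sigma(g,\cdot)}\mu'$ for all $g\in\Gamma$.

Assume that the critical exponent $\delta$ of $P$ is finite and that $P(\delta)=\infty$. Assume also that $\Gamma$ is strongly $\theta$-irreducible, which forces $\Lambda$ to be infinite. We use two background facts. Both involve only the roots in $\theta$, and both are also inputs to [KZ].

- **(T1)** [CZZ, Propositions 4.2 and 8.1, §12] The set $\Lambda$ carries exactly one PS measure $\mu$ of dimension $\delta$, and none of smaller dimension.
- **(T2)** [KZ2, Theorems 6.2 and 6.3] The system $(M,\mu)=(\partial_\theta X,\mu)$, with shadows $O^\theta_R$ and hierarchy $\Gamma_R=\Gamma$, satisfies (S1)–(S6), and almost every point is conical.

The next statement is [KZ, Theorem 8.1].

**Theorem B.** *Suppose moreover that $\Theta\supset\theta$ and that $\Gamma$ is $\Theta$-contracting and strongly $\Theta$-irreducible.*

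1. *There is a unique $\mu$-almost everywhere defined equivariant map $f:\Lambda\to\mathcal F_\Theta$. It satisfies $\pi\circ f=\mathrm{id}$, so it is injective on a conull set.*
2. *$f_*\mu$ is the unique PS measure of dimension $\delta$ on $\partial_\Theta X$.*
3. *For almost every $x$ there are $R$ and $\gamma_n\in\Gamma$ with $\gamma_n\to f(x)$, $x\in\bigcap_nO^\theta_R(\gamma_n)$ and $f(x)\in\bigcap_nO_R^\Theta(\gamma_n)$. In particular, $f_*\mu$-almost every point is contracting conical.*
4. *Every PS measure on $\partial_\Theta X$ has dimension at least $\delta$.*

A $P_\theta$-Anosov group is transverse, and it satisfies $P(\delta)=\infty$ whenever $\delta<\infty$ [Sa]. Taking $\Theta=\Delta$ therefore gives [KZ, Theorem 1.4]: *a Zariski dense $P_\theta$-Anosov group with $\delta<\infty$ has a unique PS measure of dimension $\delta$ on the Furstenberg boundary, and this measure is carried by the contracting conical limit set.*

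### Proof

We need two elementary properties of $\partial_\Theta X$ from [KZ2], and include their proofs.

**Lemma 6.** *(a) If $g_n\to\xi\in\mathcal F_\Theta$, then $O_R^\Theta(g_n)$ eventually lies in any given neighborhood of $\xi$ in $\partial_\Theta X$.*

*(b) A PS measure $\mu'$ of dimension $\beta$ on $\partial_\Theta X$ satisfies $\mu'(O_R^\Theta(\gamma))\asymp_Re^{-\beta|\gamma|}$ for all large $R$.*

*Proof.* Taking limit points of $[h_n]_\alpha$ shows that each $\eta\in\partial_\Theta X$ is represented by matrices $T_\alpha$ of norm one, in the sense that
$$N_\alpha\omega_\alpha B(g,\eta)=\log\|\Phi_\alpha(g)T_\alpha\|\qquad(g\in G,\ \alpha\in\Theta).$$
The normalizations of $\Phi_\alpha(g)T_\alpha$ then represent $g\eta$. By (2.1), norm one matrices with images $\xi^\alpha$ represent the flag $\xi$. Also, $\eta\in\Omega_R^\Theta(g)$ if and only if $\|[g]_\alpha T_\alpha\|>e^{-N_\alpha R}$ for all $\alpha\in\Theta$.

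(a) Let $T_{\alpha,n}$ represent $\eta_n\in\Omega_R^\Theta(g_n)$. Every limit point of $[g_n]_\alpha T_{\alpha,n}$ is non-zero, so it has image $\xi^\alpha$ by (2.2). Hence $g_n\eta_n\to\xi$.

(b) By Lemma 1(b), it suffices to check (S1), with $\beta$ in place of $\delta$, and (S2). The first holds because $-R<\omega_\alpha B(\gamma,\cdot)-\omega_\alpha\kappa(\gamma)\le0$ on $\Omega_R^\Theta(\gamma)$.

For (S2), we may assume that $[\gamma_n]_\alpha\to S_\alpha$ for all $\alpha$. The continuous functions $\eta\mapsto\|[\gamma_n]_\alpha T_\alpha\|$ converge uniformly to $\eta\mapsto\|S_\alpha T_\alpha\|$. So at each point $\eta\in Z$, some $S_\alpha T_\alpha$ vanishes. By Lemma 3, some $g\in\Gamma$ has $S_\alpha\Phi_\alpha(g)T_\alpha\ne0$ for all $\alpha$. Then $g\eta\notin Z$. ∎

Call a probability measure $\lambda$ on $\Lambda\times\mathcal F_\Theta$ *conformal* if $g_*^{-1}\lambda=e^{-\delta\sigma(g,x)}\lambda$ for all $g\in\Gamma$, where $x$ is the first coordinate.

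*Step 1: a conformal measure exists.* We follow Patterson [P]. Put $u(\gamma)=U_\theta(\gamma)$, choosing it arbitrarily for the finitely many $\gamma$ where this is undefined. Every escaping sequence in $\Gamma$ has a subsequence converging to a point of $\Lambda$. So by (2.1) and (2.2), for fixed $g$ and escaping $\gamma$,
$$\operatorname{dist}(u(\gamma),\Lambda)\to0,\qquad\operatorname{dist}(u(g\gamma),gu(\gamma))\to0,\qquad|g\gamma|-|\gamma|-\sigma(g,u(\gamma))\to0.$$
Fix $\xi_0\in\mathcal F_\Theta$, and let $\lambda$ be a limit point, as $s\downarrow\delta$, of the measures
$$\frac1{P(s)}\sum_{\gamma\in\Gamma}e^{-s|\gamma|}\,\mathcal D_{(u(\gamma),\gamma\xi_0)}.$$
Since $P(s)\to\infty$, finitely many terms do not affect the limit. So $\lambda$ is carried by $\Lambda\times\mathcal F_\Theta$. Reindexing the sum by $\gamma\mapsto g\gamma$ gives, for continuous $\psi$,
$$\int\psi\,d\lambda=\int\psi(gx,g\xi)\,e^{-\delta\sigma(g,x)}\,d\lambda(x,\xi).$$
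Thus $\lambda$ is conformal.

*Step 2: every conformal measure is the graph measure $(\mathrm{id},f)_*\mu$.* Let $\lambda$ be conformal. Its first marginal is $\mu$ by (T1). Disintegrate it as $\lambda=\int\mathcal D_x\otimes m(x)\,d\mu(x)$. The conditional measures of $g^{-1}_*\lambda$ are $g^{-1}m(gx)$, and those of $e^{-\delta\sigma(g,x)}\lambda$ are $m(x)$. So $m$ is equivariant.

By Step 1 and (T2), Theorem A now applies to the inclusion $\Gamma\to G$ with target $\mathcal F_\Theta$. It gives a unique equivariant map $f$, and shows that $m=\mathcal D_f$ for every conformal $\lambda$.

Uniqueness in Theorem A, with target $\mathcal F_\theta$, gives $\pi\circ f=\mathrm{id}$. This proves (1). It also gives $\sigma(g,f(x))=\sigma(g,x)$, so $f_*\mu$ is a PS measure of dimension $\delta$. Part (3) follows from Theorem A(3) and (2.4).

*Step 3: uniqueness and part (4).* Let $\mu'$ be a PS measure on $\partial_\Theta X$ of dimension $\beta\le\delta$. We claim that it is carried by the compact invariant set $Y=\mathcal F_\Theta\cap\pi^{-1}(\Lambda)$. The covering argument for this is adapted from [KZ, Proposition 8.3].

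Suppose not. The normalized restriction $\mu''$ of $\mu'$ to the complement of $Y$ is again a PS measure of dimension $\beta$. Fix a large $R$ with $\mu(M_R)>0$. Since $|\gamma|$ is bounded below, Lemmas 1(b) and 6(b) give a constant $C'$ with
$$\mu(O_R^\theta(\gamma))\le C'\mu''(O_R^\Theta(\gamma))\quad\text{for all }\gamma\in\Gamma.$$
Let $U\supset Y$ be open, and let $I=\{\gamma:O_R^\Theta(\gamma)\subset U\}$. By Proposition 5 and Lemma 6(a), the shadows $O_R^\theta(\gamma)$, $\gamma\in I$, cover almost all of $M_R$. Take $J\subset I$ as in Lemma 2(a). The sets $O_R^\Theta(\gamma)$, $\gamma\in J$, are disjoint because their projections are. Therefore
$$0<\mu(M_R)\le C\sum_{\gamma\in J}\mu(O_R^\theta(\gamma))\le CC'\mu''(U).$$
Shrinking $U$ to $Y$ contradicts $\mu''(Y)=0$. This proves the claim.

Now $\pi_*\mu'$ is a PS measure on $\Lambda$, so $\beta=\delta$ by (T1). Hence $(\pi,\mathrm{id})_*\mu'$ is conformal. By Step 2 it equals $(\mathrm{id},f)_*\mu$, and so $\mu'=f_*\mu$. This proves (2) and (4). ∎

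## References

- [BF] U. Bader, A. Furman, *Boundaries, rigidity of representations, and Lyapunov exponents*, Proc. ICM 2014; arXiv:1404.5107.
- [BQ] Y. Benoist, J.-F. Quint, *Random Walks on Reductive Groups*, Springer, 2016.
- [CZZ] R. Canary, T. Zhang, A. Zimmer, *Patterson–Sullivan measures for transverse subgroups*, J. Mod. Dyn. 20 (2024); arXiv:2304.11515.
- [ELO] S. Edwards, M. Lee, H. Oh, *Uniqueness of conformal measures and local mixing for Anosov groups*, Michigan Math. J. 72 (2022).
- [F] H. Furstenberg, *Boundary theory and stochastic processes on homogeneous spaces*, Proc. Sympos. Pure Math. 26, AMS, 1973.
- [KOW] D. M. Kim, H. Oh, Y. Wang, *Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups*, arXiv:2306.06846.
- [KZ] D. M. Kim, A. Zimmer, *Measurable boundary maps and Patterson–Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary*, arXiv:2603.28694.
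- [KZ1] D. M. Kim, A. Zimmer, *Rigidity for Patterson–Sullivan systems with applications to random walks and entropy rigidity*, arXiv:2505.16556.
- [KZ2] D. M. Kim, A. Zimmer, *Vector-valued horofunction boundaries and Patterson–Sullivan measures*, arXiv:2603.28693.
- [LO] M. Lee, H. Oh, *Dichotomy and measures on limit sets of Anosov groups*, Int. Math. Res. Not. (2024).
- [P] S. J. Patterson, *The limit set of a Fuchsian group*, Acta Math. 136 (1976).
- [Q] J.-F. Quint, *Mesures de Patterson–Sullivan en rang supérieur*, Geom. Funct. Anal. 12 (2002).
- [Sa] A. Sambarino, *A report on an ergodic dichotomy*, Ergodic Theory Dynam. Systems 44 (2024).
- [Su] D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979).
- [Z] R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
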